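\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\sO}{\mathcal O}
\newcommand{\gM}{\mathfrak M}
\newcommand{\scrY}{\mathscr Y}
\newcommand{\scrZ}{\mathscr Z}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OO}{\mathrm O}
\newcommand{\ratl}{\dashrightarrow}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
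\newcommand{\Movbar}{\overline{\Mov}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\title[The cone conjecture for singular symplectic varieties]
{A short proof of the Morrison--Kawamata cone conjecture for singular symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lehn, Mongardi and Pacienza that the Morrison--Kawamata cone conjecture holds for $\Q$-factorial terminal projective primitive symplectic varieties with $b_2\geq 5$. The minimal model program shows that the walls of the ample cones are locally finite in the positive cone, and an elementary estimate then shows that they are finite modulo monodromy. This replaces the density theorem of Amerik and Verbitsky. The nef and the movable cone are treated together, without Zariski decompositions and without the structure theory of the monodromy group.
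\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The nef cone of a variety with trivial canonical class can be round, or have infinitely many faces, already in dimension two. The cone conjecture of Morrison \cite{Mor93} and Kawamata \cite{Kaw97} predicts that it is nevertheless rational polyhedral modulo automorphisms, and that the same is true of the movable cone modulo birational automorphisms.

Sterk \cite{Ste85} proved this for K3 surfaces. For irreducible symplectic manifolds, the movable cone was treated by Markman \cite{Mar11}, and the nef cone by Markman--Yoshioka \cite{MY15} and Amerik--Verbitsky \cite{AV17,AV20}. In these works the conjecture concerns the convex hulls $\Nef^+(X)$ and $\Movbar^+(X)$ of the rational points of the nef cone and of the closed movable cone. A \emph{fundamental domain} for a group acting on such a cone is a subcone $\Pi$ whose translates cover it, such that $\Pi$ and $g^*\Pi$ have disjoint interiors unless $g^*=\id$. Lehn, Mongardi and Pacienza extended these results to singular varieties.

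\begin{theorem}[{\cite[Theorem~1.2]{LMP24}}]\label{thm:cone}
Let $X$ be a $\Q$-factorial terminal projective primitive symplectic variety such that $b_2(X)\geq 5$. Then there is a rational polyhedral fundamental domain
\begin{enumerate}
\item for the action of $\Aut(X)$ on $\Nef^+(X)$, and
\item for the action of $\Bir(X)$ on $\Movbar^+(X)$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:cone}.

The original proof has three stages. First, reflections in prime exceptional divisors are shown to be monodromy operators, by computing the Galois group of a cover of Kuranishi spaces with Poisson deformations and folded root systems. Next, Boucksom--Zariski decompositions and stably exceptional classes lead to a semidirect product decomposition of the Hodge monodromy group, and to item~(2). Finally, item~(1) is deduced from item~(2) and a bound for the squares of wall divisors. That bound comes from the invariance of wall divisors in a whole deformation class and from the density theorem of \cite{AV20}, which depends on the work of Ratner, Mozes--Shah and Eskin--Mozes--Shah. The later version over fields of characteristic zero in \cite{Fau25} adapts the same strategy.

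Our main observation is that the last stage can be run backwards. Usually one bounds the squares of the walls and concludes that the walls are locally finite. But the positive cone consists of big classes, so that local finiteness can be obtained \emph{first}, from the finiteness of models in \cite{BCHM10} (Proposition~\ref{prop:locfin}). A hyperplane of positive dimension in hyperbolic space cannot stay inside a cusp. Hence every wall has a translate meeting a fixed compact set, and there are only finitely many orbits of walls (Proposition~\ref{prop:finite}). This fails only for an isotropic Picard lattice of rank two, and there both cones are rational polyhedral themselves.

The earlier stages shrink too. We need neither the Galois group, nor Zariski decompositions, nor the semidirect product. One construction provides the monodromy operators for both divisorial contractions and flops (Proposition~\ref{prop:mon}). Walls only have to be followed along small deformations (Proposition~\ref{prop:walls}), and the two items of the theorem are proved by the same argument.

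Besides the basic theory of symplectic varieties we use four results, stated in Section~\ref{sec:prelim}: the global Torelli theorem of Bakker--Lehn, the minimal model program for big divisors, Namikawa's theorem on Kuranishi spaces, and reduction theory for cones. All four are also inputs of \cite{LMP24}, and no result of that paper is used. Note that the proof of the Torelli theorem in \cite{BL22} involves Ratner theory. Our claim is that, once this theorem is granted, no further homogeneous dynamics is needed.

Several ideas are borrowed. The use of a Dirichlet domain comes from \cite{Ste85,Mar11}, and finding reflections in a ramified cover of Kuranishi spaces comes from \cite{Mar10}. Testing a wall on a deformation of Picard number one goes back to \cite{AV15}, see also \cite{Mon15}, and Namikawa \cite{Nam15} argues similarly for affine symplectic varieties. That geodesic hypersurfaces meet the thick part of a hyperbolic manifold is classical; it enters \cite{AV17} together with the Mozes--Shah theorem. Other sources are indicated where they are used.

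\subsection*{Notation and Conventions}
We work over $\C$. Varieties are irreducible reduced complex spaces, and curves are compact. Kuranishi spaces are germs, whose representatives are shrunk as needed. A point is \emph{very general} if it avoids countably many proper analytic subsets.

\section{Symplectic varieties and their models}\label{sec:prelim}

We fix the set-up and collect the results that will be taken for granted.

\subsection{Primitive symplectic varieties}\label{ss:psv}
A compact normal K\"ahler variety $Y$ with rational singularities is \emph{primitive symplectic} if $H^1(Y,\sO_Y)=0$ and $H^0(Y^\reg,\Omega^2)$ is spanned by a symplectic form $\sigma$. We refer to \cite[\S\S2--5]{BL22} for the following facts.

The group $H^2(Y,\Z)$ modulo torsion carries a pure Hodge structure with $H^{2,0}=\C\sigma$, and it injects into the cohomology of any proper modification of $Y$. It carries the Beauville--Bogomolov--Fujiki form $q$, an integral bilinear form of signature $(3,b_2-3)$ for which $q(x):=q(x,x)$ is positive on ample classes. A real class is of type $(1,1)$ if and only if it is orthogonal to $\sigma$. If $\dim Y=2n$, the Fujiki relation $\int_Yx^{2n}=c\,q(x)^n$ holds with a constant $c>0$.

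The locally trivial deformations of $Y$ form a smooth subspace $\Def^\lt(Y)$ of the Kuranishi space $\Def(Y)$, of dimension $b_2(Y)-2$ and with tangent space $H^1(Y,T_Y)$. The fibers $Y_t$ over it are primitive symplectic. The family is topologically trivial \cite[Proposition~5.1]{AV21}, and $q$ and $c$ are constant in it.

\subsection{Markings and periods}\label{ss:periods}
From now on $X$ is as in Theorem~\ref{thm:cone} and $\dim X=2n$. Let $\Lambda$ be $H^2(X,\Z)$ modulo torsion and let $N\subset\Lambda$ be $\Pic(X)$ modulo torsion, that is, the lattice of $(1,1)$-classes. It has signature $(1,\rho-1)$. Let $\Pos\subset N_\R$ be the component of $\{q>0\}$ containing the ample cone, and let $\OO^+(N)$ be the group of isometries of $N$ preserving it. For $q(v)<0$, the reflection
\[
R_v(x)=x-2\,\frac{q(x,v)}{q(v)}\,v
\]
in a class $v\in N$ preserves $\Pos$.

A \emph{marking} of $Y$ is an isometry $\mu$ from $H^2(Y,\Z)$ modulo torsion onto $\Lambda$, and the \emph{period} of $(Y,\mu)$ is the line $\mu(H^{2,0}(Y))$. The moduli space of marked varieties is glued from the spaces $\Def^\lt(Y)$. Let $\gM$ be its connected component through $(X,\id)$.

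\begin{theorem}[{\cite[Theorems~1.1 and~1.2, Proposition~5.5]{BL22}}]\label{thm:BL}\
\begin{enumerate}
\item The period map is a local isomorphism from $\gM$ to the quadric $\{q=0\}\subset\PP(\Lambda_\C)$.
\item The varieties in $\gM$ are $\Q$-factorial and terminal, and two of them with the same period are bimeromorphic.
\item The stabilizer of $\gM$ in $\OO(\Lambda)$ has finite index.
\item A variety in $\gM$ with a rational $(1,1)$-class of positive square is projective.
\end{enumerate}
\end{theorem}

\begin{definition}
A pair $(Y,\mu)\in\gM$ is \emph{admissible} if $Y$ is projective and $(Y,\mu)$ has the same period as $(X,\id)$. The admissible markings of $X$ form a subgroup of $\OO(\Lambda)$, which acts on the set of admissible pairs. We write $\Gamma\subset\OO^+(N)$ for the group of those elements that extend to an admissible marking of $X$.
\end{definition}

An isometry of $N$ acting trivially on the finite group $N^\vee/N$ extends to $\Lambda$ by the identity on $N^\perp$, and the extension fixes the period. By Theorem~\ref{thm:BL}(3), the group $\Gamma$ therefore has finite index in $\OO^+(N)$.

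Let $(Y,\mu)$ be admissible and let $v\in N$ with $q(v)\neq0$. By Theorem~\ref{thm:BL}(1), the \emph{Hodge locus} $\Hdg(v)\subset\Def^\lt(Y)$, where $v$ stays of type $(1,1)$, is a smooth hypersurface. Its image is open in a quadric spanning $\PP(v^\perp)$, so at a very general point of $\Hdg(v)$ the rational $(1,1)$-classes are the multiples of $v$. At a very general point of $\Def^\lt(Y)$ there are no nonzero ones. For two admissible pairs we identify the germs $\Def^\lt$ through the period map.

\subsection{Birational models}
A \emph{model} is a $\Q$-factorial terminal projective primitive symplectic variety $Y$ together with a birational map $X\ratl Y$. This map is an isomorphism in codimension one, and we regard $\Amp(Y)$ and $\Nef(Y)$ as cones in $N_\R$ by strict transform.

An \emph{elementary contraction} is a birational morphism $\pi:Y\to Z$ of relative Picard number one onto a normal projective variety. Then $Z$ is primitive symplectic. Either $\pi$ is \emph{divisorial}, and its exceptional locus is a prime divisor, or it is small and has a flop $Y\ratl Y'$, where $Y'\to Z$ is a small elementary contraction of another model. For an effective divisor $D$ and small $\varepsilon>0$ the pair $(Y,\varepsilon D)$ is klt, so the minimal model program gives the following.

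\begin{theorem}\label{thm:MMP}\
\begin{enumerate}
\item Near a big class, the nef cone of a model $Y$ is defined by finitely many inequalities $x\cdot C\geq0$, where each $C$ is a curve contracted by an elementary contraction of $Y$.
\item For a big class $x\in N_\Q$ there is a model $Y$ such that either $x\in\Nef(Y)$, or $x\cdot C<0$ for the curves $C$ contracted by a divisorial elementary contraction of $Y$.
\item A compact set of big classes meets only finitely many of the cones $\Nef(Y)$.
\item Every model is obtained from $X$ by finitely many flops.
\end{enumerate}
\end{theorem}

These are the cone theorem \cite[Theorem~3.7]{KM98}, the program with scaling \cite[Corollary~1.4.2]{BCHM10} stopped at its first divisorial step, the finiteness of models \cite[Theorem~E]{BCHM10}, and \cite[Theorem~1]{Kaw08}. The curves $C$ in item~(2) cover a divisor, so every movable class is nonnegative on them.

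\subsection{Deformations of contractions}
An elementary contraction $\pi:Y\to Z$ extends to a morphism $\scrY\to\scrZ$ of Kuranishi families over a map $p:\Def(Y)\to\Def(Z)$ by \cite[Proposition~11.4]{KM92}. The maps $\pi_t:Y_t\to Z_{p(t)}$ are bimeromorphic morphisms of normal varieties.

\begin{theorem}[{\cite[Main Theorem and Theorem~1]{Nam06}}]\label{thm:Nam}
Let $\pi:Y\to Z$ be a birational morphism of projective primitive symplectic varieties, with $Y$ $\Q$-factorial and terminal. Then $\Def(Y)=\Def^\lt(Y)$, the spaces $\Def(Y)$ and $\Def(Z)$ are smooth of the same dimension, and $p$ is finite and surjective.
\end{theorem}

\subsection{Fundamental domains}\label{ss:dirichlet}
For an open convex cone $K\subset\Pos$, let $K^+$ be the convex hull of $\overline K\cap N_\Q$. Since $\OO^+(N)$ acts properly on $\Pos$, we can fix an ample class $a_0\in N$ with trivial stabilizer.

\begin{theorem}[{\cite[Proposition~4.1 and Application~4.14]{Loo14}, \cite[Chapter~II]{AMRT10}}]\label{thm:Loo}
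Let $G\subset\OO^+(N)$ be a subgroup preserving a nonempty open convex cone $K\subset\Pos$. Suppose that the $G$-translates of some rational polyhedral cone in $K^+$ cover $K$. Then
\[
\{x\in K^+\mid q(x,a_0)\leq q(x,ga_0)\text{ for all }g\in G\}
\]
is a rational polyhedral fundamental domain for $G$ on $K^+$. The hypothesis holds if $K=\Pos$ and $G$ has finite index.
\end{theorem}

We denote by $\Pi$ this Dirichlet domain for $K=\Pos$ and $G=\Gamma$. Its translates are locally finite in $\Pos$. Indeed, $x\in\gamma\Pi$ implies $q(x,\gamma a_0)\leq q(x,a_0)$, and for $x$ in a compact set this leaves finitely many possibilities for the lattice vector $\gamma a_0$.

\section{Reflections and flops}\label{sec:mon}

In this section we attach admissible markings to elementary contractions. The method is to deform to a variety without curves. Observe that a curve $C\subset Y_t$ determines a rational $(1,1)$-class $w$ with $x\cdot C=q(x,w)$ for all $x$, and that $w\neq0$ because $Y_t$ is K\"ahler. In particular, $Y_t$ contains no curves for very general $t\in\Def^\lt(Y)$.

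\begin{lemma}\label{lem:nocurves}
Let $V$ be a primitive symplectic variety without curves and let $W$ be a normal compact variety. Then every bimeromorphic map $W\ratl V$ is holomorphic. If there is such a map, then $b_2(V)\leq b_2(W)$.
\end{lemma}

\begin{proof}
By Hironaka's Chow lemma, the map is resolved by a projective modification $\widetilde W\to W$. Its fibers are connected by chains of curves, so they are mapped to points of $V$. As $W$ is normal, the map descends to $W$. The inequality follows from the injectivity of the pullback.
\end{proof}

Items (1) and (2) below are a special case of \cite[Lemma~5.21 and Proposition~5.22]{BL22}.

\begin{lemma}\label{lem:contraction}
Let $(Y,\mu)$ be admissible and let $\pi:Y\to Z$ be an elementary contraction. Let $v\in N$ be a positive multiple of the class dual to a contracted curve.
\begin{enumerate}
\item We have $q(v)<0$ and $\mu\pi^*H^2(Z,\Q)=v^\perp\subset\Lambda_\Q$.
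\item For all $t\in\Hdg(v)$ we have $b_2(Z_{p(t)})=b_2(X)-1$.
\item For very general $t\in\Def(Y)$, the map $\pi_t$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\mu\pi^*H^2(Z,\C)$ contains the period, so the orthogonal complement of $\mu\pi^*H^2(Z,\Q)$ lies in $N_\Q$. It contains $v$ and is orthogonal to the hyperplane $\mu\pi^*\Pic(Z)_\Q$ of $N_\Q$, so it equals $\Q v$. The pullback of an ample class is nef and big, hence of positive square, and therefore $q(v)<0$.

(2) The classes in $H^2(Z,\Q)$ extend to $\scrZ$, and for $s\in\Def^\lt(Z)$ they span $H^2(Z_s,\Q)$. If $p(t)=s$, the period of $Y_t$ is pulled back from $Z_s$, and so it lies in $v^\perp$. Thus $p^{-1}(\Def^\lt(Z))\subset\Hdg(v)$. By (1) and Theorem~\ref{thm:Nam} both sides have dimension $b_2(X)-3$, and the right-hand side is smooth, so they are equal. Hence $b_2(Z_{p(t)})=b_2(Z)$ on $\Hdg(v)$.

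(3) Apply Lemma~\ref{lem:nocurves} to $\pi_t^{-1}$.
\end{proof}

For manifolds, the next result is due to Markman \cite{Mar10} and Huybrechts \cite{Huy99,Huy03}; the singular case is treated in \cite[Sections~3 and~4]{LMP24}.

\begin{proposition}\label{prop:mon}
Keep the notation of Lemma~\ref{lem:contraction}.
\begin{enumerate}
\item If $\pi$ is divisorial, then $R_v\in\Gamma$.
\item If $\pi$ is small with flop $\psi:Y\ratl Y'$, then $Y'$ has an admissible marking which equals $\mu\circ\psi^*$ on $\Pic(Y')_\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi':Y'\to Z$ be $\pi$ itself in case (1) and the flopped contraction in case (2), and let $p':\Def(Y')\to\Def(Z)$ be the associated map. Take a very general $s\in\Def(Z)$ and points $t\in p^{-1}(s)$ and $t'\in p'^{-1}(s)$. Since $p$ and $p'$ are finite, Lemma~\ref{lem:contraction}(3) gives
\[
Y_t\cong Z_s\cong Y'_{t'}.
\]
Transport $\mu$ from $Y$ to $Y_t$, through these isomorphisms, and then to $Y'$. We obtain a point $(Y',\mu')\in\gM$. As the classes in $H^2(Z,\Q)$ extend to $\scrZ$, we have $\mu'\pi'^*=\mu\pi^*$. In particular the periods agree, and $(Y',\mu')$ is admissible.

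(1) The isometry $\mu'\mu^{-1}$ preserves $\gM$ and is the identity on $v^\perp$, so it is either $\id$ or $R_v$. If $t\neq t'$, it is not the identity, because the period map is injective on $\Def(Y)$. It therefore suffices to show that $p$ has degree at least two. A finite map of degree one between smooth germs is an isomorphism, so we only need a nonzero vector in the kernel of $dp_0$.

Let $E$ be the exceptional divisor and let $mE$ be Cartier, with $m>0$. The form $\sigma$ identifies $T_Y$ with the sheaf $\Omega_Y^{[1]}$ of reflexive $1$-forms, so the Chern class of $\sO_Y(mE)$ in $H^1(Y,\Omega_Y^{[1]})$ defines a first order deformation $Y_\varepsilon$. This class is nonzero, since it has positive degree on a general complete intersection curve. It vanishes on $Y\setminus E$. Hence the induced deformation $Z_\varepsilon$ is trivial on the open set $j:Z\setminus\pi(E)\hookrightarrow Z$, whose complement has codimension at least two. Now $\sO_{Z_\varepsilon}$ is an extension of $\sO_Z$ by $\sO_Z$, and $\sO_Z=j_*j^*\sO_Z$ by normality. Thus $\sO_{Z_\varepsilon}=j_*j^*\sO_{Z_\varepsilon}\cong\sO_Z[\varepsilon]$, and $Z_\varepsilon$ is trivial.

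(2) Let $U\subset Z^\reg$ be the open set over which $\pi$ and $\pi'$ are isomorphisms; we also regard it as a subset of $Y$ and of $Y'$. Near $U$, the family $\scrZ$ is smooth over its base and the other two families are pulled back from it. So a $2$-cycle in $U$ can be moved to all nearby $Z_s$, and its lifts to $Y_t$ and $Y'_{t'}$ are its parallel transports. Choose $s$ so small that this applies to a basis of $H_2(U,\Q)$. Then $\mu'^{-1}\mu$ commutes with restriction to $U$. For $D\in\Pic(Y)_\Q$, the class
\[
\delta=\mu'^{-1}\mu(D)-\psi_*D\in\Pic(Y')_\Q
\]
therefore vanishes in $H^2(U,\Q)$. A general surface $S\subset Y'$ cut out by divisors in a very ample class $h$ is smooth, as $Y'$ is terminal, and $S\setminus U$ is finite. Hence $\delta|_S=0$, which gives $\delta\cdot h^{2n-1}=\delta^2\cdot h^{2n-2}=0$. By the Hodge index theorem $\delta=0$.
\end{proof}

\section{Monodromy and ample cones}\label{sec:ample}

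We now compare the ample cones of admissible pairs inside $N_\R$. We start with a standard deformation argument, which follows \cite{Huy99} and also appears in \cite[Section~4]{LMP24}.

\begin{lemma}\label{lem:big}
Every class in $\Pos$ is big, and no class in $-\Pos$ is big.
\end{lemma}

\begin{proof}
For $x\in-\Pos$, the Fujiki relation gives $x\cdot a_0^{2n-1}=c\,q(x,a_0)q(a_0)^{n-1}<0$, so $x$ is not big. Now let $x\in N\cap\Pos$. A line bundle $L$ of class $x$ extends over $\Hdg(x)$. For very general $t\in\Hdg(x)$ the variety $X_t$ has Picard number one, and it is projective by Theorem~\ref{thm:BL}(4). So $L_t$ or its dual is ample. By semicontinuity $x$ or $-x$ is big, and hence $x$ is. The rest follows by convexity.
\end{proof}

\begin{corollary}\label{cor:models}
Every model $Y$ has an admissible marking which is given by strict transform on $\Pic(Y)_\Q$, and $\Amp(Y)\subset\Pos$. The group $\Bir(X)$ acts on $N$ through $\Gamma$.
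\end{corollary}

\begin{proof}
The marking is provided by Theorem~\ref{thm:MMP}(4) and Proposition~\ref{prop:mon}(2). The classes in $\Amp(Y)$ are thus of positive square. They are big, so they lie in $\Pos$. For the last claim, regard an element of $\Bir(X)$ as a model with $Y=X$.
\end{proof}

\subsection{Walls}
A \emph{wall} is a hyperplane $v^\perp\subset N_\R$, where $v$ arises as in Lemma~\ref{lem:contraction} from an elementary contraction of some admissible pair. Walls are rational, they meet $\Pos$, and they are permuted by $\Gamma$. To see that they avoid all ample cones we use the following weak form of Kodaira--Spencer stability.

\begin{lemma}\label{lem:positive}
Let $(Y,\mu)$ be admissible and let $a$ be a very ample class on $Y$. For all $t\in\Def^\lt(Y)$ near $0$, the parallel transport of $a$ has positive degree on every curve in $Y_t$.
\end{lemma}

\begin{proof}
Let $f:Y\to\PP^m$ be the embedding given by $a$ and let $\omega$ be the Fubini--Study form. Embed $\PP^m$ in a Euclidean space, with a smooth retraction $r$ from a tubular neighborhood. Extend $f$ locally to holomorphic maps $f_i$ from open subsets of the total space $\scrY$ to $\PP^m$, and put $F=r(\sum\chi_if_i)$ for a partition of unity $(\chi_i)$. This is a smooth extension of $f$ to a neighborhood of $Y$, and $F^*[\omega]$ restricts to the transport of $a$ on each nearby fiber.

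We compute near $y\in Y$ in a local embedding of $\scrY$ into a manifold, extending the $f_i$ holomorphically and the $\chi_i$ with $\sum\chi_i=1$. As all $f_i$ agree with $f$ on $Y$, we have $dF=df$ on the Zariski tangent space $T_yY$. So $F^*\omega(\xi,\sqrt{-1}\,\xi)>0$ for all unit vectors $\xi\in T_yY$. The unit vectors that are Zariski tangent to the fibers form a closed set, so the inequality holds for all such vectors based near $y$. By compactness of $Y$, for small $t$ the form $F^*\omega$ is positive on the smooth locus of every curve in $Y_t$. Now integrate.
\end{proof}

\begin{proposition}\label{prop:walls}
If $(Y',\mu')$ is admissible, then no wall meets $\mu'(\Amp(Y'))$.
\end{proposition}

\begin{proof}
Let $v^\perp$ be the wall of an elementary contraction $Y\to Z$ of an admissible pair $(Y,\mu)$. If it meets the open cone $\mu'(\Amp(Y'))$, then it contains a very ample class $a$ of $Y'$. Let $t\in\Hdg(v)$ be very general and near $0$. The class dual to a curve $C\subset Y'_t$ would be a multiple of $v$, so that $a\cdot C=0$. By Lemma~\ref{lem:positive}, the variety $Y'_t$ has no curves. By Theorem~\ref{thm:BL}(2) it is bimeromorphic to $Y_t$, and hence to $Z_{p(t)}$. Lemmas~\ref{lem:nocurves} and~\ref{lem:contraction}(2) give the contradiction
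\[
b_2(X)=b_2(Y'_t)\leq b_2(Z_{p(t)})=b_2(X)-1.\qedhere
\]
\end{proof}

\subsection{A polarized Torelli theorem}
The only isomorphisms that we need come from the next statement. The second half of its proof is a case of the separatedness of polarized moduli, see \cite{MM64}. We verify it directly, with the argument of Furstenberg's lemma on measures on projective space \cite{Fur76}.

\begin{proposition}\label{prop:torelli}
Let $(Y,\mu)$ and $(Y',\mu')$ be admissible, and let $a\in N$ be such that $\mu^{-1}(a)$ and $\mu'^{-1}(a)$ are ample. Then there is an isomorphism $f:Y\to Y'$ with $f^*\mu'^{-1}(a)=\mu^{-1}(a)$.
\end{proposition}

\begin{proof}
Over $\Hdg(a)$, the two families carry relatively ample line bundles $L$ and $L'$ of class $a$. For very general $t\in\Hdg(a)$, the varieties $Y_t$ and $Y'_t$ have Picard number one, and by Theorem~\ref{thm:BL}(2) they are $\Q$-factorial, terminal and birational. A birational map between them is an isomorphism in codimension one and takes ample divisors to ample divisors, so it is an isomorphism. It identifies $L_t$ and $L'_t$ up to torsion, since their top self-intersections agree. Replace $L$ and $L'$ by a high power, with exponent divisible by the order of the torsion of $H^2(Y,\Z)$. Then the complete linear systems embed both families in $\PP^m\times\Hdg(a)$, and there are $t_k\to0$ and $M_k\in\GL_{m+1}(\C)$ with $M_k(Y_{t_k})=Y'_{t_k}$. After rescaling and passing to a subsequence, $M_k$ converges to a nonzero matrix $M$. If $M$ is invertible, then $M(Y)=Y'$ and we are done.

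Suppose that it is not. Let $\nu_t$ be the probability measure on $Y_t^\reg$ proportional to $(\sigma_t\wedge\overline\sigma_t)^n$, and define $\nu'_t$ likewise. The total mass of $(\sigma_t\wedge\overline\sigma_t)^n$ is a cup product, hence continuous in $t$, so these measures have densities depending continuously on $t$. As $\sigma_t$ is unique up to a scalar, $M_k$ takes $\nu_{t_k}$ to $\nu'_{t_k}$. Neither $Y$ nor $Y'$ lies in a hyperplane, so there are compact sets
\[
A\subset Y^\reg\setminus\PP(\ker M),\qquad A'\subset Y'^\reg\setminus\PP(\im M)
\]
of measure greater than $1/2$. Trivialize the families smoothly near $A$ and $A'$. For large $k$ this gives sets $A_k\subset Y_{t_k}$ and $A'_k\subset Y'_{t_k}$ of measure greater than $1/2$ which converge to $A$ and $A'$. The sets $M_k(A_k)$ accumulate only on $\PP(\im M)$, so eventually they are disjoint from $A'_k$. This is impossible, since $\nu'_{t_k}$ has total mass one.
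\end{proof}

\section{Finiteness of walls}\label{sec:walls}

This section contains the main step. We show that the walls are locally finite, and then pass from compact sets to the Dirichlet domain $\Pi$ of Section~\ref{ss:dirichlet}.

\begin{proposition}\label{prop:locfin}
The set $\Pi\cap\Pos$ is covered by the nef cones of models, and the walls are locally finite in $\Pos$.
\end{proposition}

\begin{proof}
Let $x\in\Pi\cap\Pos$ be rational. It is big by Lemma~\ref{lem:big}. Suppose that it is nef on no model. Then Theorem~\ref{thm:MMP}(2) gives a divisorial contraction of a model whose class $v$ satisfies $q(x,v)<0\leq q(a_0,v)$. By Corollary~\ref{cor:models} and Proposition~\ref{prop:mon}(1) we have $R_v\in\Gamma$. As $a_0$ has trivial stabilizer, $q(a_0,v)>0$. Therefore
\[
q(x,R_va_0)=q(x,a_0)-2\,\frac{q(a_0,v)\,q(x,v)}{q(v)}<q(x,a_0),
\]
contrary to $x\in\Pi$. By Theorem~\ref{thm:MMP}(3) the union of the cones $\Nef(Y)\cap\Pos$ is closed in $\Pos$, and the first claim follows.

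The translates of $\Pi$ are locally finite. By the first claim and Theorem~\ref{thm:MMP}(3), any point of $\Pos$ thus has an open neighborhood $V$ covered by finitely many cones $\gamma\Nef(Y)$ with $\gamma\in\Gamma$. After shrinking $V$, their boundaries in $V$ lie in finitely many hyperplanes, by Theorem~\ref{thm:MMP}(1). A wall avoids the interiors of these cones by Proposition~\ref{prop:walls}. If it meets $V$, it must therefore be one of these hyperplanes.
\end{proof}

The next proof uses only that the walls form a locally finite $\Gamma$-invariant family of rational hyperplanes. Its last paragraph is a version of \cite[Proposition~3.4]{MY15}.

\begin{proposition}\label{prop:finite}
Suppose that $\rho\geq3$ or that $N$ has no nonzero isotropic vector. Then there are finitely many $\Gamma$-orbits of walls, and only finitely many walls meet the interior of $\Pi$.
\end{proposition}

\begin{proof}
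Let $\HH=\{x\in\Pos\mid q(x)=1\}$. For every primitive isotropic $e\in N\cap\overline{\Pos}$ consider the open horoball
\[
B_e=\{x\in\HH\mid q(x,e)<1/2\}.
\]
For $e\neq e'$ and $x\in\HH$, the Cauchy--Schwarz inequality in $x^\perp$ gives $1\leq q(e,e')\leq2\,q(x,e)\,q(x,e')$. Hence the horoballs are pairwise disjoint. They are permuted by $\Gamma$.

Every wall contains a point $x\in\HH$ outside all horoballs. This is clear if there are no horoballs. If $\rho\geq3$, the wall contains a geodesic $\{\lambda u+\lambda^{-1}u'\mid\lambda>0\}\subset\HH$, where $u,u'\in\overline{\Pos}$ are independent real isotropic vectors. Each function $q(\cdot,e)$ is unbounded on this geodesic, so it lies in no single horoball. Being connected, it does not lie in their union.

After translating the wall by $\Gamma$, we may assume that $x\in\Pi$. Let $e_1,\dots,e_r\in N$ be primitive generators of $\Pi$ and write $x=\sum\lambda_ie_i$ with $\lambda_i\geq0$. We have $q(x,e_i)\geq1/2$ if $e_i$ is isotropic, and $q(x,e_i)\geq\sqrt{q(e_i)}\geq1$ otherwise. Thus
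\[
1=q(x)=\sum\lambda_i\,q(x,e_i)\geq\frac12\sum\lambda_i.
\]
So every wall has a translate meeting the compact set $\HH\cap\{\sum\lambda_ie_i\mid\lambda_i\geq0,\ \sum\lambda_i\leq2\}$. By Proposition~\ref{prop:locfin} there are finitely many orbits of walls. In particular, there is a constant $b$ such that $|q(v)|\leq b$ for all walls $v^\perp$ with $v\in N$ primitive.

Suppose that such a wall meets the interior of $\Pi$. Then the integers $q(v,e_i)$ take both signs. As $R_v$ preserves $\overline{\Pos}$, we have $q(R_ve_i,e_j)\geq0$. When $q(v,e_i)$ and $q(v,e_j)$ have opposite signs, this says that
\[
2\,|q(v,e_i)|\,|q(v,e_j)|\leq|q(v)|\,q(e_i,e_j)\leq b\,q(e_i,e_j).
\]
Hence all the integers $q(v,e_i)$ are bounded independently of $v$. Since the $e_i$ span $N_\R$, only finitely many $v$ can occur.
\end{proof}

\section{Proof of the two cone conjectures}\label{sec:proof}

It remains to cut $\Pi$ along the walls and to move the pieces into the cone under consideration, in the manner of \cite{MY15}.

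\begin{proof}[Proof of Theorem~\ref{thm:cone}]
In case (1), let $K=\Amp(X)$ and let $G$ be the image of $\Aut(X)$ in $\GL(N_\R)$. In case (2), let $K$ be the interior of $\Mov(X)$ and let $G$ be the image of $\Bir(X)$. Then $K^+$ is the cone in the statement, and $G\subset\Gamma$ by Corollary~\ref{cor:models}. A rational class in $K$ is big and movable, hence nef on a model by Theorem~\ref{thm:MMP}(2). In particular the open cone $K$ lies in $\Pos$. By Theorem~\ref{thm:Loo}, it suffices to find a rational polyhedral cone in $K^+$ whose $G$-translates cover $K$.

By Proposition~\ref{prop:locfin}, the complement of the walls in $\Pos$ is open. Call its components \emph{chambers}. For a model $Y$, the cone $\Amp(Y)$ meets no wall by Proposition~\ref{prop:walls}, and its boundary in $\Pos$ lies in walls by Theorem~\ref{thm:MMP}(1). So it is a chamber. A chamber meeting $K$ contains a rational point of $K$, so it meets some $\Nef(Y)$ and, being open, also $\Amp(Y)$. We conclude:
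\begin{equation}\label{eq:chamber}
\text{a chamber that meets $K$ equals $\Amp(Y)$ for a model $Y$, and it lies in $K$.}
\end{equation}
In case (1) we take $Y=X$ here.

Suppose first that $\rho=2$ and that $N$ has a nonzero isotropic vector. Then both boundary rays of $\Pos$ are rational. By \eqref{eq:chamber}, a boundary ray of $K$ inside $\Pos$ lies in a wall, so it is rational as well. Thus $K^+$ is itself rational polyhedral, and we are done.

In all other cases, Proposition~\ref{prop:finite} shows that the walls cut the interior of $\Pi$ into finitely many open cones with rational polyhedral closures. Call their $\Gamma$-translates \emph{cells}. The closures of the cells cover $\Pos$, and by \eqref{eq:chamber} a cell that meets $K$ lies in $K$. As $K$ is open, it is covered by the closures of the cells that it contains.

We claim that if a cell $P$ and its translate $\gamma P$ both lie in $K$, where $\gamma\in\Gamma$, then $\gamma\in G$. Pick $x\in P\cap N$. By \eqref{eq:chamber} there are models $Y$ and $Y'$ with $x\in\Amp(Y)$ and $\gamma x\in\Amp(Y')$, both equal to $X$ in case (1). Mark them as in Corollary~\ref{cor:models}, and compose the marking of $Y'$ with an admissible extension of $\gamma^{-1}$. Proposition~\ref{prop:torelli} gives an isomorphism $Y\to Y'$ pulling $\gamma x$ back to $x$. It induces an element $g\in G$ with $g\gamma x=x$. Since $x$ is interior to a translate of $\Pi$, its stabilizer in $\Gamma$ is trivial. So $\gamma=g^{-1}\in G$, as claimed.

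The cells form finitely many $\Gamma$-orbits. By the claim, those contained in $K$ form finitely many $G$-orbits. Let $P_1,\dots,P_k$ represent the latter. Then $\overline{P_1}+\dots+\overline{P_k}$ is a rational polyhedral cone in $K^+$ whose $G$-translates cover $K$.
\end{proof}

\begin{remark}
The assumption $b_2(X)\geq5$ is needed only for Theorem~\ref{thm:BL}. The longer route of \cite{LMP24} yields further results which Theorem~\ref{thm:cone} does not require and which we do not reprove. These include the structure of the Hodge monodromy group and a bound for wall divisors that is uniform in the deformation class. Our argument does show that $X$ has at most $k$ models up to abstract isomorphism, with $k$ as in case (2) above, except when $N$ is isotropic of rank two.
\end{remark}

\end{document}
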